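\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\len}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Automaton semigroups: closure under graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the class of automaton semigroups is closed under graph products
over finite graphs, with no further hypothesis on the graph or on the factors.
The same holds for self-similar semigroups. (The theorems of Brough and Cain,
and of Brough, W\"achter and Welker, concern free products, and assume for
instance an idempotent in each factor or a homomorphism between the factors.)
We also prove that a monoid graph product of automaton monoids is an automaton
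monoid whenever the group of units of each factor is finite and not of
order~$2$.

\medskip\noindent
\emph{Keywords:} Automaton semigroup, Automaton monoid, Self-similarity, Graph
product, Free product. \quad \emph{MSC:} 20M35, 68Q45, 68Q70.
\end{abstract}

\section{Introduction}

The states of a Mealy automaton act on the strings over its alphabet, and the
semigroups generated by such actions are called automaton semigroups
\cite{gns,cain}. A basic problem is to determine which constructions preserve
this class. The difficulty is that an automaton for the new semigroup has no
spare states: every state must itself be an element of that semigroup.

Free products have received particular attention; see the survey \cite{rw}. Let
$S$ and $T$ be automaton semigroups. Brough and Cain showed that $(S\star T)^1$
is an automaton semigroup \cite[Theorem~3]{bc1}, and later that $S\star T$ is
one if both factors contain idempotents or both are homogeneous
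\cite[Theorems~3 and~4]{bc2}. Brough, W\"achter and Welker weakened the
hypothesis to the existence of a homomorphism from one factor to the other
\cite{bww}. They also treated infinite and partial automata, and asked whether
any hypothesis is needed.

This paper considers the more general construction of a graph product
\cite{green,vdc}. Here the factors are indexed by the vertices of a graph, and
factors at adjacent vertices commute. Graph products are known to preserve
residual finiteness \cite{cgry}, a property of all automaton semigroups. Our
main result is that \emph{every graph product of finitely many automaton
semigroups is an automaton semigroup} (Theorem~\ref{thm:main}). Free products
are the case of a graph without edges. The theorem also covers graphs such as
the pentagon, which cannot be built from single vertices by disjoint unions and
joins, and which are therefore out of reach of results on free and direct
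products.

We then turn to graph products in the category of monoids, where the identities
of the factors are identified and units can cancel. We prove that a graph
product of finitely many automaton monoids is an automaton monoid if the group
of units of each factor is finite and not of order~$2$
(Theorem~\ref{thm:monoid}). This extends \cite[Theorem~3]{bc1}, since
$(S\star T)^1$ is the monoid free product of $S$ and $T$ with new identities
adjoined.

As in \cite{bc2,bww}, our symbols are tuples recording how the factors have
acted on them, and an idempotent, when there is one, stands in for a missing
identity. Those constructions reach a distant letter of a word by turning
letters of one factor into letters of another. In a graph product this can
violate the commutation relations, even when suitable homomorphisms exist. Our
main new tool is that a factor \emph{without} idempotents needs no help from the
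others: its own letters can serve as a rewritable memory, with which an
automaton of fixed size can reach any one of them.

\section{Preliminaries}

An \emph{automaton} is a triple $\A=(Q,A,\delta)$, where $Q$ is a finite set of
\emph{states}, $A$ is a finite set of \emph{symbols}, and $\delta$ is an
everywhere defined transformation of $Q\times A$. We write
$(q,a)\delta=(q|_a,\,a\cdot q)$. States act on \emph{strings}, that is, on
elements of $A^*$, by $\varepsilon\cdot q=\varepsilon$ and
\begin{equation}\label{eq:action}
(a\alpha)\cdot q=(a\cdot q)(\alpha\cdot q|_a).
\end{equation}
These maps generate a semigroup $\Sigma(\A)$. An \emph{automaton semigroup} is a
semigroup isomorphic to some $\Sigma(\A)$. As in \cite{rw}, an \emph{automaton
monoid} is a monoid isomorphic to some $\Sigma(\A)\cup\{\mathrm{id}\}$; in that
case we may assume that some state acts as the identity map.

We describe automata by wreath recursions. A \emph{recursion} for a semigroup
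$P$ is a finite set $C$ of symbols with a right action of $P$, together with
\emph{sections} $p|_c\in P$ for $p\in P$ and $c\in C$, such that
\begin{equation}\label{eq:cocycle}
(pq)|_c=p|_c\;q|_{c\cdot p}.
\end{equation}
Equivalently, it is a homomorphism from $P$ to the wreath product
$P^C\rtimes\mathcal T_C$, where $\mathcal T_C$ is the full transformation
semigroup of $C$. So a recursion may be defined on generators, provided that the
two sides of each defining relation have the same action and the same sections.

Formula \eqref{eq:action} extends the action of $P$ to $C^*$. Put
$p|_\varepsilon=p$ and $p|_{c\gamma}=(p|_c)|_\gamma$. Write $p\equiv q$ if $p$
and $q$ act in the same way on $C^*$. This is a congruence, and
\begin{equation}\label{eq:equiv}
p\equiv q\ \Longrightarrow\ c\cdot p=c\cdot q\ \text{ and }\
p|_\gamma\equiv q|_\gamma\qquad(c\in C,\ \gamma\in C^*).
\end{equation}
The recursion is \emph{faithful} if $\equiv$ is equality, and $P$ is
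\emph{self-similar} if it has a faithful recursion. The next lemma is a
restatement of the definitions.

\begin{lemma}\label{lem:criterion}
A semigroup is an automaton semigroup if and only if it has a faithful recursion
and a finite generating set closed under the sections of that recursion.
\end{lemma}

The disjoint union of finitely many recursions for $P$ is again a recursion for
$P$. We build automata as such unions. In \eqref{eq:equiv}, the string $\gamma$
may then mix symbols from different parts of the union.

Finally, suppose that $S$ has a faithful recursion on $A$, and let $\ol s$
denote the transformation of $A$ induced by $s\in S$. By \eqref{eq:action},
\begin{equation}\label{eq:portrait}
s=s'\iff \ol{s|_\alpha}=\ol{s'|_\alpha}\ \text{ for all }\alpha\in A^*.
\end{equation}

\section{Graph products of semigroups}

Let $\Gamma$ be a finite simple graph with non-empty vertex set $V$, and let
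$S_v$ ($v\in V$) be disjoint semigroups. The elements of $S_v$ are called
\emph{$v$-letters}. The \emph{graph product} $P$ of the $S_v$ is the semigroup
generated by all the letters, subject to the multiplication tables of the $S_v$
and the relations $st=ts$ for $s\in S_u$ and $t\in S_v$ with $u$ and $v$
adjacent.

\begin{theorem}\label{thm:main}
If every $S_v$ is an automaton semigroup, then $P$ is an automaton semigroup. If
every $S_v$ is self-similar, then $P$ is self-similar.
\end{theorem}

We first attach to each element of $P$ and each vertex an invariant called a
profile. We then construct recursions that recover the profile at a given
vertex, according to whether or not its semigroup contains an idempotent.

Let $\Delta(v)$ be the set of vertices other than $v$ that are not adjacent to
$v$. A \emph{$\Delta(v)$-letter} is a $u$-letter with $u\in\Delta(v)$. A word is
\emph{reduced} if, for every $v$, there is a $\Delta(v)$-letter between any two
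of its $v$-letters. A \emph{swap} exchanges two consecutive letters belonging to
adjacent vertices. We use the normal form theorem for graph products: every
element is represented by a reduced word, and two reduced words represent the
same element if and only if they differ by swaps. (This is
\cite[Theorem~1.1]{fk}, following \cite{green,vdc}, applied to the $S_v$ with
new identities adjoined.)

Let $s_1,\ldots,s_k$ be the $v$-letters of a reduced word for $p$, in order. Let
$D_i$ be the set of $u\in\Delta(v)$ such that a $u$-letter occurs between
$s_{i-1}$ and $s_i$, or before $s_1$ if $i=1$. Thus $D_i\neq\emptyset$ for
$i\ge2$. The \emph{$v$-profile} of $p$ is the possibly empty sequence
$(D_1,s_1),\ldots,(D_k,s_k)$. It is unchanged by swaps, so depends only on~$p$.

\begin{lemma}\label{lem:profile}
Elements of $P$ with the same $v$-profile for every $v\in V$ are equal.
\end{lemma}

\begin{proof}
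Take reduced words for the two elements. For all $v$ and $i$, identify the
$i$-th $v$-letter of one with the $i$-th $v$-letter of the other.

Let $u\in\Delta(v)$, and suppose that the subsequences formed by the $u$- and
$v$-letters differ. At their first disagreement, one has a $v$-letter $s$ and
the other a $u$-letter. By symmetry, assume that their common prefix is empty or
ends in a $v$-letter. Then $u$ belongs to the set $D_i$ attached to $s$ in the
second word but not in the first, a contradiction.

So two letters occurring in opposite orders in the two words belong to adjacent
vertices. Hence one word can be sorted into the other by swaps.
\end{proof}

Say that a family of recursions for $P$ \emph{detects} $v$ if, in any union of
recursions containing the family, $p\equiv q$ implies that $p$ and $q$ have the
same $v$-profile.

Fix a faithful recursion for each $S_v$, on an alphabet $A_v$. Let
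$F_v=\{\ol s: s\in S_v\}$, a finite semigroup, and let $\bot$ be a new identity
for $F_v$, acting trivially on $A_v$. A \emph{colour} is a pair $(D,f)$ with
$D\subseteq\Delta(v)$ and $f\in F_v$. Once $v$ is fixed, the \emph{colour word}
of $p$ is $\chi(p)=\chi_1\cdots\chi_k$, where $\chi_i=(D_i,\ol{s_i})$.

Our basic recursion, a \emph{scanner} at $v$, runs a finite control over the
colour word. It is specified by a finite set $Y$ with an initial element $y_0$,
a map $y\mapsto y\cdot\chi$ on $Y$ for each colour $\chi$, and a map
$\lambda:Y\to A_v\cup\{\varepsilon\}$. Its symbols are the triples $(y,D,f)$
with $y\in Y$, $D\subseteq\Delta(v)$ and $f\in F_v\cup\{\bot\}$. Letters act as
follows, where $\varepsilon\cdot f=\varepsilon$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|l|}
\hline
\text{letter}&\text{symbol}&\text{image}&\text{section}\\
\hline
s\in S_v&(y,D,f)&(y,D,f\ol s)&s|_{\lambda(y)\cdot f}\\
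t\in S_u,\ u\in\Delta(v)&(y,D,\bot)&(y,D\cup\{u\},\bot)&t\\
t\in S_u,\ u\in\Delta(v)&(y,D,f),\ f\neq\bot&(y\cdot(D,f),\{u\},\bot)&t\\
t\in S_u,\ u\text{ adjacent to }v&(y,D,f)&(y,D,f)&t\\
\hline
\end{array}
\]
This respects the defining relations of $P$. For the multiplication table of
$S_v$, use \eqref{eq:cocycle} in $S_v$. For $u\in\Delta(v)$, all $u$-letters
induce the same idempotent transformation, and these transformations commute
with each other. Letters at neighbours of $v$ act trivially. Finally, letters
outside $S_v$ are their own sections, and sections of $v$-letters are
$v$-letters.

Let $c=(y_0,\emptyset,\bot)$ and $y_i=y_0\cdot\chi_1\cdots\chi_i$. When a
reduced word for $p$ acts on $c$, the letter $s_i$ meets the symbol
$(y_{i-1},D_i,\bot)$. This has two consequences.
\begin{itemize}
\item[(S1)] A reduced word for $p|_c$ is obtained by replacing each $s_i$ with
$s_i|_{\lambda(y_{i-1})}$.
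\item[(S2)] If $p\equiv q$, then $y_0\cdot\chi(p)=y_0\cdot\chi(q)$. Indeed, if
$c\cdot p=(y,D,f)$, then $y_0\cdot\chi(p)$ is $y$ when $f=\bot$, and is
$y\cdot(D,f)$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:free}
If $S_v$ has no idempotent, then some finite family of scanners detects $v$.
\end{lemma}

\begin{proof}
For every $s\in S_v$, the set $\{\ol{s|_\alpha}:\alpha\in A_v^*\}$ has at least
two elements. Otherwise $s$ would act on strings by applying $\ol s$ to each
symbol. It would then generate a finite semigroup, which contains an idempotent.

Choose a prime $\ell\ge|F_v|$ and an injection $\nu:F_v\to\Z/\ell\Z$, and put
$m=\ell-1$. Starting from the left, divide the $v$-letters of a reduced word
into \emph{blocks} of $m$ letters, leaving fewer than $m$ over. The \emph{value}
of a block $s_1,\ldots,s_m$ is $\sum_j\nu(\ol{s_j})$. Then:
\begin{quote}
$(*)$ A block can be given any prescribed value by replacing each of its letters
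$s_j$ with a suitable section $s_j|_{\alpha_j}$.
\end{quote}
Indeed, each summand has at least two possible values. If $X$ is a non-empty
proper subset of $\Z/\ell\Z$ and $b\neq b'$, then $X+b\neq X+b'$, so
$|X+\{b,b'\}|>|X|$. Hence $\ell-1$ summands yield every residue. (This is the
simplest case of the Cauchy--Davenport theorem.)

For $1\le j\le m$, consider two rules, each selecting at most one $v$-letter:
\begin{itemize}
\item[(I$_j$)] select the $j$-th $v$-letter;
\item[(II$_j$)] select the $j$-th $v$-letter after the first block of non-zero
value.
\end{itemize}
Each rule can be carried out by a finite control reading the colour word. The
control counts positions modulo $m$, adds up the value of the current block, and
remembers whether a block of non-zero value has been completed. It therefore
knows whether the \emph{next} letter is the selected one. On reading the colour
of that letter, it enters an absorbing state that records the colour.

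For each rule and each $a\in A_v$, take the scanner with this control in which
$\lambda(y)=a$ if the next letter is the selected one, and
$\lambda(y)=\varepsilon$ otherwise. These scanners form our family. The selected
position depends only on the letters before it. So, by repeated use of (S1), we
can replace the selected letter $s$ with any $s|_\alpha$ and change nothing
else.

\smallskip\noindent
\emph{Claim.} Let $p$ have at least $n\ge1$ blocks, and let
$r_1,\ldots,r_n\in\Z/\ell\Z$. There is a sequence of these replacements, each
made within the first $n$ blocks, that gives those blocks the values
$r_1,\ldots,r_n$.

\smallskip
The induction is the one that solves the Chinese rings puzzle. For $n=1$, use
the rules (I$_j$) and $(*)$. For $n>1$, first give the first $n-1$ blocks the
values $0,\ldots,0,1$. The rules (II$_j$) now select the letters of block $n$,
so by $(*)$ we can give it the value $r_n$. Then give the first $n-1$ blocks the
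values $r_1,\ldots,r_{n-1}$, which leaves block $n$ untouched. This proves the
claim. Note that the same string of symbols makes exactly the same replacements
in any element whose $v$-profile agrees with that of $p$ in the first $nm$
terms.

Now let $p\equiv q$, and suppose that their $v$-profiles first differ at
position $i$, where one of them may have no $i$-th term. Write $i=nm+j$ with
$n\geq 0$ and $1\le j\le m$. If $n=0$, rule (I$_j$) points to position $i$. If
$n\ge1$, use the claim and \eqref{eq:equiv} to give the first $n$ blocks of both
elements the values $0,\ldots,0,1$. This does not affect the $i$-th terms, and
rule (II$_j$) now points to position $i$.

In either case (S2) shows that both $i$-th terms exist, say $(D,s)$ and
$(D',s')$, and that $D=D'$. For any $\alpha\in A_v^*$, a single string of
symbols replaces $s$ with $s|_\alpha$ and $s'$ with $s'|_\alpha$. By
\eqref{eq:equiv} and (S2), $\ol{s|_\alpha}=\ol{s'|_\alpha}$. Hence $s=s'$ by
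\eqref{eq:portrait}, contradicting the choice of~$i$.
\end{proof}

If $S_v$ contains an idempotent $e$, then $(*)$ can fail. In this case we use
$e$ to write out a shortened copy of the colour word. Suppose that
$\Delta(v)\neq\emptyset$. Choose $t_u\in S_u$ for each $u\in\Delta(v)$, and let
$t$ be one of these letters. For non-empty $D\subseteq\Delta(v)$, let $t_D$ be
the product of the $t_u$ with $u\in D$ in some order, and put $t_\emptyset=t$.
For $f\in F_v$, choose $s_f\in S_v$ with $\ol{s_f}=f$. The \emph{codeword} of
the colour $(D,f)$ is
\[
w_{(D,f)}=e\,t_D\,s_f\,t\,e.
\]
The \emph{sampler of period $L$} at $v$ has the same symbols and action as a
scanner with $Y=\Z/L\Z$ and $y\cdot\chi=y+1$, but different sections. The
section of a $\Delta(v)$-letter at a symbol $(0,D,f)$ with $f\neq\bot$ is
$w_{(D,f)}$. Every other section of a letter is $e$.

To see that this is a recursion, note that $e^2=e$ and that $ew=we=w$ for each
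codeword $w$. If a defining relation involves no $\Delta(v)$-letter, all
sections of both sides are $e$. If it involves a $\Delta(v)$-letter, then it
involves no $v$-letter. Both sides then have section $w_{(D,f)}$ at $(0,D,f)$
for $f\neq\bot$, and section $e$ at all other symbols.

\begin{lemma}\label{lem:idem}
Suppose that $S_v$ contains an idempotent, and let $L\ge4$. Then $v$ is detected
by finitely many scanners together with, if $\Delta(v)\neq\emptyset$, the
sampler of period $L$.
\end{lemma}

\begin{proof}
Take a scanner whose control records the first two colours (or the whole colour
word, if it is shorter), with $\lambda$ constantly $\varepsilon$. For each
$a\in A_v$, take also the scanner with $|Y|=1$ and $\lambda(y_0)=a$.

We show by induction on $i$ that, whenever $p\equiv q$, the $i$-th colours of
$p$ and $q$ are equal or both absent. For $i\le2$ this follows from (S2). If
$\Delta(v)=\emptyset$, colour words have length at most $1$. So let $i\ge3$ and
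$\Delta(v)\neq\emptyset$.

Let $\chi(p)=\chi_1\cdots\chi_k$, and let $c$ be the symbol
$(1-i,\emptyset,\bot)$ of the sampler. Act on $c$ by a reduced word for $p$
followed by $t$. The first $\Delta(v)$-letter after $s_h$ meets the symbol
$(h-i,D_h,\ol{s_h})$. Therefore
\[
(pt)|_c=e\prod_{\substack{1\le h\le k\\ L\,\mid\, h-i}}w_{\chi_h},
\]
with the factors in increasing order of $h$. If there are $n$ codewords in this
product, merging consecutive occurrences of $e$ gives a reduced word with $2n+1$
$v$-letters. Put $j=\lceil i/L\rceil$. Then $\chi_i$ exists if and only if
$n\ge j$, that is, if and only if $(pt)|_c$ has a $2j$-th colour. In that case
the $j$-th codeword is $w_{\chi_i}$, and since $D_i\neq\emptyset$, the $2j$-th
colour of $(pt)|_c$ is $\chi_i$.

The same applies to $q$. Now $(pt)|_c\equiv(qt)|_c$, and $2j<i$ because $i\ge3$
and $L\ge4$. This completes the induction, so $p\equiv q$ implies
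$\chi(p)=\chi(q)$.

By (S1), the scanners with $|Y|=1$ let us replace every $v$-letter of $p$ and of
$q$ with its section at any given $\alpha\in A_v^*$. The resulting elements
again have equal colour words. By \eqref{eq:portrait}, $p$ and $q$ have the same
$v$-profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L\ge4$, and take the union over all $v\in V$ of the recursions given by
Lemmas~\ref{lem:free} and~\ref{lem:idem}. It detects every vertex, so it is
faithful by Lemma~\ref{lem:profile}. This proves the statement about
self-similar semigroups.

Now suppose that each $S_v$ has a finite generating set $Q_v$ closed under
sections, and put $Q_0=\bigcup_vQ_v$. The samplers use finitely many idempotents
and codewords, which do not depend on $L$. Choose $L$ so large that each of them
is a product of at most $L$ elements of $Q_0$. Let $Q$ be the set of all
non-empty products of at most $L$ elements of $Q_0$. This is a finite generating
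set for $P$.

The set $Q_0$ is closed under sections at scanner symbols, and hence so is $Q$,
by \eqref{eq:cocycle}. When a word of length at most $L$ acts on a sampler
symbol, the counter in $\Z/L\Z$ is incremented at most $L$ times, so it passes
from $0$ to $1$ at most once. The section is therefore $e$ or a single codeword,
and lies in $Q$. By Lemma~\ref{lem:criterion}, $P$ is an automaton semigroup.
\end{proof}

The construction is effective once we know which factors contain idempotents. We
do not know whether this information is needed.

\begin{question}
Can an automaton for $P$ be computed from $\Gamma$ and automata for the $S_v$
alone?
\end{question}

\section{Graph products of monoids}

Let $M_v$ ($v\in V$) be monoids, and let $G_v$ be the group of units of $M_v$.
The \emph{monoid graph product} is defined by the same relations as before,
together with relations identifying the identity of each $M_v$ with the empty
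word. In this section $P$ denotes this monoid, and the $v$-letters are the
non-identity elements of $M_v$. The definition of reduced words and the normal
form theorem are otherwise unchanged \cite[Theorem~1.1]{fk}. Write $\len p$ for
the length of a reduced word for $p$. A word that is not reduced can be
shortened, so $\len p$ is the least length of any word for $p$. In all
recursions below, $1$ acts trivially and all its sections are $1$.

\begin{theorem}\label{thm:monoid}
Suppose that every $M_v$ is an automaton monoid, and that every $G_v$ is finite
and not of order $2$. Then $P$ is an automaton monoid.
\end{theorem}

Scanners are no longer available, because a $\Delta(v)$-letter may be cancelled
by its inverse. Instead we modify the units in a word, reversibly, until a
finite quotient distinguishes an initial $v$-letter from all later ones. We then
delete that letter and use induction. Assume the hypotheses of the theorem for
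the rest of this section.

If $mm'=1$ in $M_v$, then $m$ and $m'$ induce mutually inverse permutations of
the finite set of strings of each length, so both are units. Hence a product in
$M_v$ is a unit only if all its factors are. Sections of units are units, by
\eqref{eq:cocycle}.

Let $H_v=\prod_{u\in\Delta(v)}G_u$, and let $H_v^0$ be $H_v$ with a new zero
adjoined. There is a homomorphism $\eta_v:P\to H_v^0$ that sends a
$\Delta(v)$-letter to itself if it is a unit and to $0$ if it is not, and sends
all other letters to $1$.

The \emph{pattern} of a word records, for each position, the vertex of the
letter there and whether it is a unit. A reduced word is \emph{$v$-clean} if,
for each of its $v$-letters, the prefix $w$ before that letter either contains
no $\Delta(v)$-letter or satisfies $\eta_v(w)\neq1$.

\begin{lemma}\label{lem:gap}
Let $w$ be a word containing a $\Delta(v)$-letter, and let $h\in H_v^0$. The
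units in $w$ can be rechosen, keeping the pattern, so that $\eta_v(w)\neq1$ and
$h\,\eta_v(w)\neq1$. Consequently, every reduced word can be made $v$-clean by
rechoosing its units.
\end{lemma}

\begin{proof}
If some $\Delta(v)$-letter of $w$ is not a unit, then $\eta_v(w)=0$ and there is
nothing to do. Otherwise choose $u\in\Delta(v)$ such that $w$ has $n\ge1$
$u$-letters. Then $|G_u|\ge3$, and each $g\neq1$ in $G_u$ is a product of
exactly $n$ non-identity elements: for $n>1$ write $g=g_1(g_1^{-1}g)$ with
$g_1\neq1,g$, and use induction. So $\eta_v(w)$ can take at least two values
other than $1$, and at most one of them is inverse to $h$.

For the last assertion, cut the reduced word at its $v$-letters and treat the
pieces containing a $\Delta(v)$-letter from left to right, taking for $h$ the
image of the preceding prefix.
\end{proof}

The next lemma shows that such changes can be made by taking sections. Proving
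transitivity on the words of a given pattern is the strategy used for free
groups in \cite{vv,svv}. Here it has to work in the presence of non-units, which
we cannot rechoose.

\begin{lemma}\label{lem:steer}
There is a recursion for $P$, on a set $C$, with the following properties.
\begin{enumerate}
\item For $c\in C$, the map $p\mapsto p|_c$ is injective. Computed letter by
letter, it takes each word to a word with the same pattern.
\item For every $p\in P$ and $v\in V$, there is $\gamma\in C^*$ such that
$p|_\gamma$ has a $v$-clean reduced word.
\end{enumerate}
\end{lemma}

\begin{proof}
If all the $G_v$ are trivial, every reduced word is $v$-clean, and one symbol
$c$ with $p|_c=p$ suffices. Otherwise $C$ is a union of recursions $C_{v,\pi}$,
one for each vertex $v$ with $|G_v|\ge3$ and each permutation $\pi$ of $G_v$
fixing $1$. Extend $\pi$ to $M_v$ by fixing all non-units. For each such $v$,
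fix $a\in G_v\setminus\{1\}$.

The symbols of $C_{v,\pi}$ are $r_0$, $r_1$, and the triples
\[
(z,h,g),\qquad z\text{ a port},\quad h\in H_v^0\setminus\{1\},\quad g\in G_v,
\]
where the \emph{ports} are $r_0$, $r_1$ and the triples $(r_0,h,a)$. Call a
triple \emph{active} if $z\neq r_0$. For a port $z$, put $[z,1]=z$, and put
$[z,h]=(z,h,1)$ for $h\neq1$. These symbols are distinct because $a\neq1$. Let
$H_v^0$ act by $[z,h]\cdot h'=[z,hh']$, fixing all other symbols.

A letter $x$ outside $M_v$ acts as $\eta_v(x)$ and is its own section. An
element $m\in M_v$ fixes $r_0$ and $r_1$, and
\[
(z,h,g)\cdot m=
\begin{cases}
(z,h,gm)&\text{if }m\in G_v,\\
r_0&\text{if }m\notin G_v\text{ and }z=r_0,\\
r_1&\text{if }m\notin G_v\text{ and }z\neq r_0.
\end{cases}
\]
Its section at an active triple $(z,h,g)$ is $\pi(g)^{-1}\pi(gm)$, and its
section at any other symbol is $m$.

This is an action of $M_v$ that preserves the set of inactive symbols. At an
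active triple, \eqref{eq:cocycle} holds for $m,m'\in M_v$: if $m$ is a unit the
product of the sections telescopes, and otherwise both sides equal
$\pi(g)^{-1}gmm'$. Letters at neighbours of $v$ act trivially, and $\eta_v$ is a
homomorphism, so the other relations of $P$ are also respected.

At each symbol, taking sections permutes each $M_u$, fixing $1$ and preserving
$G_u$. So the map on words preserves patterns, and it is injective, since the
input can be recovered from left to right. It also commutes with swaps. By the
normal form theorem it is injective on $P$. This proves~(1).

For (2), fix the pattern of a reduced word. Let $\Omega_k$ be the finite set of
ways to choose the units in its first $k$ positions. The action of a non-unit on
$C$ depends only on its vertex. So each map $p\mapsto p|_c$ induces a
permutation of $\Omega_k$, compatibly with the restriction
$\Omega_k\to\Omega_{k-1}$. The composites of these permutations form a group,
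as $\Omega_k$ is finite. We prove by induction on $k$ that this group is
transitive; (2) then follows from Lemma~\ref{lem:gap}.

The set $\Omega_0$ has one element, and $\Omega_k=\Omega_{k-1}$ if position $k$
holds a non-unit. So suppose that it holds a unit of $M_v$. It suffices to find
one $\omega\in\Omega_{k-1}$ whose extensions to $\Omega_k$ all lie in one orbit.

Let $m_1,\ldots,m_{n+1}$ be the $v$-letters in the first $k$ positions, so that
$m_{n+1}$ is at position $k$. For $i\le n$, let $h_i$ be the image under
$\eta_v$ of the subword between $m_i$ and $m_{i+1}$. Lemma~\ref{lem:gap} applies
to each of these subwords, and we always choose their units so that $h_i\neq1$.
Let $j\le n$ be the largest index for which $m_j$ is a unit, or put $j=0$ if
there is none. Let $c=(r_0,0,1)$ if $j>0$, and $c=(r_1,0,1)$ if $j=0$. We choose
$\omega$ from left to right so that, when the word acts on $c$,
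\begin{itemize}
\item for $i\le j$, the letter $m_i$ meets a triple $(r_0,h,g)$ with $g\neq a$;
\item for $i>j$, the letter $m_i$ meets an active triple $(z,h,1)$.
\end{itemize}
This holds for $i=1$, since $H_v^0$ fixes $c$. There are four cases in passing
from $i$ to $i+1$.
\begin{enumerate}
\item[(a)] If $i<j$ and $m_i$ is not a unit, then $m_{i+1}$ meets
$r_0\cdot h_i=(r_0,h_i,1)$.
\item[(b)] If $i<j$ and $m_i$ is a unit, choose $m_i\neq1$ with $gm_i\neq a$,
which is possible since $|G_v|\ge3$. By Lemma~\ref{lem:gap}, arrange also that
$hh_i\neq1$. Then $m_{i+1}$ meets $(r_0,hh_i,1)$ if $gm_i=1$, and
$(r_0,h,gm_i)$ otherwise.
\item[(c)] If $i=j$, choose $m_i=g^{-1}a\neq1$. This leads to the port
$z=(r_0,h,a)$, and $m_{i+1}$ meets $(z,h_i,1)$.
\item[(d)] If $i>j$, then $m_i$ is not a unit, and $m_{i+1}$ meets
$r_1\cdot h_i=(r_1,h_i,1)$.
\end{enumerate}
These choices do not depend on $\pi$. Taking the section at $c$ in $C_{v,\pi}$
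fixes every unit before position $k$ and replaces $m_{n+1}$ with $\pi(m_{n+1})$.
Varying $\pi$ shows that all extensions of $\omega$ lie in one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
Let $M_v$ be generated by an automaton with alphabet $A_v$ and a state set $Q_v$
containing the identity. To the recursion of Lemma~\ref{lem:steer}, add three
recursions for each vertex $v$.
\begin{itemize}
\item The \emph{reader} has symbols $A_v$. Elements of $M_v$ have their given
action and sections. All other letters act trivially and have section $1$.
\item The \emph{eraser} has symbols $H_v^0$, with $h\cdot p=h\,\eta_v(p)$. A
$v$-letter has section $1$ at the symbol $1$. In all other cases a letter is its
own section.
\item The \emph{extractor} has another copy of the same symbols and action. A
$v$-letter is its own section at the symbol $1$. All other sections of letters
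are $1$.
\end{itemize}
The reader is induced by the retraction $P\to M_v$. The other two respect the
relations because letters at $v$ and at its neighbours act trivially. By the
reader, $\equiv$ is equality on each $M_v$.

Suppose that the union is not faithful. Choose $p\neq q$ with $p\equiv q$, with
$\len p+\len q$ minimal, and with $\len p\ge\len q$. Let $v$ be the vertex of
the first letter of a reduced word for $q$, or for $p$ if $q=1$. By
Lemma~\ref{lem:steer} and \eqref{eq:equiv}, we may replace $p,q$ with
$p|_\gamma,q|_\gamma$, keeping all these properties, so that $p$ has a $v$-clean
reduced word.

In this word at most one $v$-letter is preceded by no $\Delta(v)$-letter. Call
it $m$, or put $m=1$ if there is none. Then $p=mp'$, where $p'$ is obtained by
deleting that letter. Since the word is $v$-clean, the sections of $p$ at the
symbol $1$ of the eraser and of the extractor are $p'$ and $m$ respectively.

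If $q=1$, then $m\neq1$ by the choice of $v$, whereas the extractor gives
$m\equiv1$. This is impossible. So $q$ has a reduced word $m'w$, where $m'$ is a
$v$-letter. Its section $q'$ at the symbol $1$ of the eraser is obtained by
deleting $m'$ and some number $d\ge0$ of the letters of $w$. We have
$p'\equiv q'$ and $\len{p'}+\len{q'}<\len p+\len q$, so $p'=q'$ by minimality.
Hence
\[
\len p-1\le\len{p'}=\len{q'}\le\len q-1-d\le\len p-1-d,
\]
and $d=0$. It follows that $q=m'p'$, and that the section of $q$ at the symbol
$1$ of the extractor is $m'$. Thus $m\equiv m'$, so $m=m'$ and $p=q$. This
contradiction shows that the union is faithful.

Finally, $Q=\bigcup_vG_vQ_v$ is a finite generating set containing $1$ and every
$G_v$. It is closed under sections in the readers, by \eqref{eq:cocycle} and
because sections of units are units. In each of the other recursions, a section
of $x\in M_v$ lies in $G_v\cup G_vx$. So $Q$ is closed under all sections, and
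is the state set of an automaton that generates $P$ and in which $1$ acts as the
identity map.
\end{proof}

Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:monoid} restricts the factors.
Its proof needs finitely many choices, and at least two, for each unit in a
word, and we make no claim about groups of units that are infinite or of order
$2$. Every finite monoid is an automaton monoid (let it act on itself, with all
sections equal to $1$), so the theorem answers the following question except
when some factor has exactly two units.

\begin{question}
Is every monoid free product of finitely many finite monoids an automaton
monoid?
\end{question}

\end{document}
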